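\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\AF}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}

\begin{document}
\title{On Explicit Unirational Quartics without Real Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geqslant 4$ we write down a smooth quartic in $\PP^n$ that is unirational over $\QQ$ and has no real
lines. This gives a short elementary proof of a theorem of N.\,Zak, who showed that such quartics exist for
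$n\geqslant 8$.
\end{abstract}

\maketitle

\section{Introduction}
Most rational parametrizations of smooth hypersurfaces of degree at least four start from a line, or a larger linear
space, lying on the hypersurface. Over a field that is not algebraically closed there may be no such line, and it is
natural to ask whether the hypersurface can still be unirational.

All fields below have characteristic zero. Irreducibility and smoothness are understood over the algebraic closure,
and $X(\kk)$ stands for the set of $\kk$-points of a variety $X$.

\begin{definition}
An irreducible variety $X$ over a field $\kk$ is {\it $\kk$-unirational} if some rational map
$\PP^N\dashrightarrow X$ with coefficients in $\kk$ is dominant. It is {\it $\kk$-rational} if this map can be chosen
birational.
\end{definition}

J.\,Harris, B.\,Mazur and R.\,Pandharipande \cite[Section 1.2]{HMP} drew attention to the lack of examples of smooth
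$\kk$-unirational quartics with no line over $\kk$. N.\,Zak \cite[Theorem 1.2]{Zak} proved that for $\kk=\RR$ they
exist in $\PP^n$ for all $n\geqslant 8$, and remarked that the same is true over $\QQ$, $\QQ(t)$ and $\RR(t)$. His
quartics are general members of an open set of real quartics containing a double quadric threefold. He cuts them into
singular fourfolds, transforms these into intersections of a quadric and a cubic, and dominates the latter by quadric
bundles. The proof of dominance uses the classification of varieties with many lines and F.\,L.\,Zak's theorem on
tangencies. Later criteria of A.\,Massarenti \cite[Theorem 1.1]{Mas} also work over non-closed fields, but they assume
that the quartic contains a linear space.

We use instead the classical idea of B.\,Segre \cite{Seg} (see also \cite[\S 9]{IM}, and \cite{Mar}, \cite{BM},
\cite{Ch} for later developments): a line with triple contact meets a quartic in one more point, so a rational family
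of such lines maps to the quartic. Our equation is modelled on Segre's unirational threefold, which up to the
numbering of coordinates is
$$
x_0^4+x_0^3x_1+x_1^3x_2+x_2^4+x_3^4-6x_3^2x_4^2+x_4^4=0.
$$
That threefold contains the real line $x_0=x_2=0$, $x_3=(1+\sqrt2)x_4$. To rule out real lines we arrange, as in
\cite{Zak}, that one hyperplane section has no real points. What we add is an equation for which the triple tangents
can be written down at once, and a proof of dominance by the intermediate value theorem. No general position argument
is needed, and none of the results just quoted is used. The outcome is the following

\begin{theorem}\label{th}
For every $n\geqslant 4$ the quartic $H_4\subset\PP^n$ with equation
\begin{equation}\label{H}
x_0^3x_1+x_1^3x_2+x_2^4+x_3^4+\dots+x_n^4=0
\end{equation}
is smooth, is unirational over $\QQ$ (hence over $\RR$), and contains no line defined over $\RR$.
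\end{theorem}

In Section \ref{aff} we prove Proposition \ref{uni}, which gives the unirationality of a certain affine hypersurface.
In Section \ref{proj} we check that $H_4$ is smooth, has no real lines and is birational to that hypersurface, which
finishes the proof of Theorem \ref{th}.

\section{A $\QQ$-Unirational Affine Hypersurface}\label{aff}
Let $n\geqslant 4$. Write the coordinates on $\AF^n$ as $(x,y,z_1,z_2,w)$ with $w=(w_1,\dots,w_{n-4})$, and put
$g=1+w_1^4+\dots+w_{n-4}^4$. For $n=4$ there is no $w$, and $g=1$.

\begin{prop}\label{uni}
The hypersurface $Y\subset\AF^n$ with equation
$$
f=z_1^4+z_2^4-x^3+y+gy^4=0
$$
is irreducible and $\QQ$-unirational.
\end{prop}

\begin{proof}
The polynomial $f+x^3$ does not involve $x$, and it is not a cube because it has degree four in $z_1$. Hence $f$ is
irreducible.

Consider the subvariety $S\subset Y$ and the circle $C\subset\AF^2$ given by
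$$
S=\{y=0,\ \ x^3=z_1^4+z_2^4,\ \ xz_1z_2\ne0\},\qquad C=\{\alpha^2+\beta^2=2\}.
$$
The formulas $x=1/(r_1^4+r_2^4)$ and $z_i=r_ix$ identify $S$ with a nonempty open subset of the space $\AF^{n-2}$
with coordinates $(r_1,r_2,w)$. In particular, $S(\RR)$ is Zariski dense in $S$. The circle $C$ has the rational point
$(1,1)$. Therefore $S\times C$ is $\QQ$-rational, and it suffices to map it dominantly to $Y$ over $\QQ$.

For $s=(x,0,z_1,z_2,w)\in S$ and $c=(\alpha,\beta)\in C$ put
$$
u_1=\alpha+\beta\,\frac{z_2^2}{z_1^2},\qquad u_2=\alpha-\beta\,\frac{z_1^2}{z_2^2},\qquad
\sigma_j=z_1^4u_1^j+z_2^4u_2^j,
$$
$$
A=6x^3-4\sigma_1,\qquad B=4\sigma_3-8x^3,\qquad E=\sigma_4+gA^4.
$$
These are regular functions on $S\times C$ defined over $\QQ$. Through $s$ we draw the line
$$
l(t)=\bigl(x(1+2t),\ At,\ z_1(1+u_1t),\ z_2(1+u_2t),\ w\bigr).
$$

\begin{lemma}\label{tangent}
We have $f(l(t))=t^3(B+Et)$. Moreover, $E>0$ at every real point of $S\times C$.
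\end{lemma}

\begin{proof}
We have $\sigma_0=x^3$, and the two-square identity gives
$$
\sigma_2=(\alpha z_1^2+\beta z_2^2)^2+(\alpha z_2^2-\beta z_1^2)^2=(\alpha^2+\beta^2)(z_1^4+z_2^4)=2x^3.
$$
So the terms of degree at most two in $t$ cancel in the expansion
\begin{align*}
f(l(t))={}&\sigma_0+4\sigma_1t+6\sigma_2t^2+4\sigma_3t^3+\sigma_4t^4\\
&-x^3(1+6t+12t^2+8t^3)+At+gA^4t^4,
\end{align*}
and what remains is $Bt^3+Et^4$. At a real point $\sigma_2\neq0$ shows that $u_1$ and $u_2$ are not both zero, whence
$E\geqslant\sigma_4>0$.
\end{proof}

By Lemma \ref{tangent}, the fourth point of intersection of $l$ with $Y$ defines a rational map over $\QQ$
$$
\varphi\colon S\times C\dashrightarrow Y,\qquad \varphi(s,c)=l(-B/E),
$$
which is regular at all real points.

\begin{lemma}\label{dom}
The map $\varphi$ is dominant.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be the Zariski closure of the image of $\varphi$. It is irreducible because $S\times C$ is. Fix
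$s\in S(\RR)$, so that $x^3=z_1^4+z_2^4>0$. At the points $c_\pm=(\pm\sqrt2,0)$ of $C$ we have
$u_1=u_2=\pm\sqrt2$, and so
$$
A=(6\mp4\sqrt2)\,x^3,\qquad B=8(\pm\sqrt2-1)\,x^3.
$$
Thus $B$ is positive at $(s,c_+)$ and negative at $(s,c_-)$. Since the circle $C(\RR)$ is connected, $B(s,c)=0$ for
some $c\in C(\RR)$, and then $\varphi(s,c)=l(0)=s$. Hence $Z$ contains $S(\RR)$, and therefore the Zariski closure of
$S$. This closure has dimension $n-2$ and lies in the hyperplane $y=0$.

But $Z$ also contains the point $\varphi(s,c_+)$, where $y=-AB/E\ne0$. As $Z$ is irreducible, it follows that
$\dim Z>n-2$, that is, $Z=Y$.
\end{proof}

So $Y$ is dominated over $\QQ$ by the $\QQ$-rational variety $S\times C$, which proves Proposition \ref{uni}.
\end{proof}

\section{Smooth $\QQ$-Unirational Quartics without Real Lines}\label{proj}
We now verify the three assertions of Theorem \ref{th}.

At a singular point of $H_4$ the partial derivatives of \eqref{H} vanish, so
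$$
x_0^2x_1=0,\qquad x_0^3+3x_1^2x_2=0,\qquad x_1^3+4x_2^3=0,\qquad x_3=\dots=x_n=0.
$$
If $x_0\ne0$, the first equation gives $x_1=0$, which contradicts the second. Hence $x_0=0$. Now the second equation
gives $x_1x_2=0$, and the third gives $x_1=x_2=0$. All coordinates vanish, so $H_4$ is smooth, and in particular
irreducible.

The substitution
$$
(x_0:x_1:\dots:x_n)=(-x:1:y:z_1:z_2:yw_1:\dots:yw_{n-4})
$$
identifies the open sets $\{x_1x_2\ne0\}\subset\PP^n$ and $\{y\ne0\}\subset\AF^n$, and turns \eqref{H} into $f=0$.
Thus $H_4$ is birational to $Y$ over $\QQ$, and it is $\QQ$-unirational by Proposition \ref{uni}.

Finally, on the hyperplane $\Gamma=\{x_0=x_1\}$ equation \eqref{H} reads
$$
(x_1^4+x_1^3x_2+x_2^4)+x_3^4+\dots+x_n^4=0.
$$
For real $(x_1,x_2)\ne(0,0)$ the expression in parentheses is positive. This is clear if $x_1x_2=0$, and otherwise
$|x_1^3x_2|\leqslant\max(x_1^4,x_2^4)<x_1^4+x_2^4$. So $H_4\cap\Gamma$ has no real points. Every real line in $\PP^n$
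has a real point on $\Gamma$, so no real line lies on $H_4$. This proves Theorem \ref{th}. \qed

\begin{remark}
The bound $n\geqslant4$ is sharp. A smooth quartic curve or surface carries a nonzero regular differential form of top
degree, so it is not unirational even over $\CC$.
\end{remark}

\begin{remark}
Smoothness and unirationality persist under extension of the ground field, and the argument excluding lines works in
any ordered field. Hence the same quartic \eqref{H} is $\kk$-unirational and has no line over $\kk$ for every field
$\kk$ that admits an ordering. This includes the fields $\QQ$, $\QQ(t)$ and $\RR(t)$ considered in \cite{Zak}.
\end{remark}

\end{document}
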